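\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Stable tameness in free algebras of arbitrary rank]
{Stable tameness of automorphisms of free associative algebras: two moving variables, or degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10, 16W20. Secondary 14R10.}
\keywords{Free associative algebras, automorphisms, coordinates, stable tameness.}

\maketitle

\noindent\textbf{Abstract.} We show that, over any field and in any finite rank, an automorphism of a free associative algebra which fixes all but two of the variables is stably tame. So is every automorphism of degree at most two in the variables it moves, whatever their number and whatever its degree in the other variables.

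\section{\bf Introduction and main results}

\noindent Let $F$ be a field, and let $X=\{x_1,\dots,x_n\}$ and $Z$ be disjoint finite sets of variables. A \emph{$Z$-automorphism} of $F\langle X,Z\rangle$ is an $F$-automorphism fixing each variable of $Z$. We record it by the images $(f_1,\dots,f_n)$ of the $x_i$. It is \emph{elementary} if it only replaces one $x_i$ by $cx_i+p$, where $c\in F^*$ and $p$ does not involve $x_i$, and \emph{tame} if it is a product of elementary $Z$-automorphisms. It is \emph{stably tame} if $(f_1,\dots,f_n,t_1,\dots,t_m)$ is tame for some new variables $t_j$. The usual notions are those for $Z=\emptyset$, and ours imply them. Degrees count only the variables outside $Z$.

\medskip

\noindent The problem behind this paper, recorded in \cite{BY2}, is to decide whether all automorphisms of free associative algebras are stably tame.

\medskip

\noindent In rank two all automorphisms are tame \cite{Cz,ML}. In rank three and characteristic zero the Anick automorphism is wild \cite{U}, but it is stably tame \cite{S}. Drensky and Yu \cite{DY} settled the automorphisms which fix one variable and are linear in the others. Belov-Kanel and Yu \cite{BY2}, building on \cite{BY1}, settled all automorphisms of $F\langle x,y,z\rangle$ fixing $z$. For polynomial algebras, Berson, van den Essen and Wright \cite{BEW} had proved stable tameness in two variables over any regular ring, and thus with any number of fixed variables. Our first result contains the counterpart of that statement for free algebras.

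\begin{theorem}\label{two}
Let $(f_1,\dots,f_n)$ be a $Z$-automorphism of $F\langle X,Z\rangle$. If at most two of the $f_i$ have degree greater than one, then it is stably tame. In particular, an automorphism of a free associative algebra of any finite rank which fixes all but two variables is stably tame. If $n=2$ and the linear part is $(x_1,x_2)$, one new variable suffices.
\end{theorem}

\noindent The second result puts no bound on the number of nonlinear components.

\begin{theorem}\label{quad}
Every $Z$-automorphism of $F\langle X,Z\rangle$ of degree at most two in $X$ is stably tame.
\end{theorem}

\noindent Call $f$ a \emph{$Z$-coordinate} if it is a component of a $Z$-automorphism, and a \emph{stably tame} coordinate if that automorphism can be chosen stably tame. Theorem \ref{two} gives at once

\begin{corollary}
For every finite $Z$, all $Z$-coordinates of $F\langle x_1,x_2,Z\rangle$ are stably tame.
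\end{corollary}

\noindent We do not settle the problem in full. Theorem \ref{quad} stops at the last degree before the general case, since the whole problem reduces to degree three (Remark \ref{cubic}).

\medskip

\noindent The argument of \cite{BY2} uses common denominators and coprime elements in the commutative ring $F[z]\otimes F[z]$ of multiplication operators. When $|Z|\ge2$, the corresponding ring is not even an Ore domain. We use instead its embedding in a skew field and the fact that its global dimension is two. The proofs do not depend on the results of \cite{BY1,BY2}.

\section{\bf Proofs}

\noindent Put $B=F\langle Z\rangle$ and $R=B\otimes_FB^{\op}$. Write $x$ for the column of the $x_i$, and $B\langle x\rangle$ for $F\langle X,Z\rangle$. The ring $R$ acts on algebras containing $B$ by $(b\otimes b')g=bgb'$, so matrices over $R$ act on columns of polynomials. We write endomorphisms as columns and compose columns by substitution.

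The part $B\langle x\rangle_+$ of positive degree is a free left $R$-module. A basis consists of the monomials which begin and end with a letter of $X$. The part of degree $d$ is the tensor power $M^{\otimes d}$ over $B$ of $M=\bigoplus Rx_i$. If an automorphism has no constant term, its linear part is $\Lambda x$ with $\Lambda\in GL_n(R)$.

A \emph{shear} is a map $x+\lambda p(x)$, where $\lambda\in R^n$ is a column and the polynomial $p$ satisfies $p(x+\lambda t)=p(x)$ for a new variable $t$. Its inverse is the shear $x-\lambda p(x)$. For example, $\lambda=(z\otimes1,1\otimes z)^{\mathrm t}$ and $p=x_1z-zx_2$ give the Anick automorphism. Theorem \ref{two} will be deduced from the following description of the group.

\begin{theorem}\label{gen}
Every $Z$-automorphism of $F\langle x_1,x_2,Z\rangle$ is a product of a translation, its own linear part, and shears.
\end{theorem}

\noindent We use two standard facts. First, over a free algebra, submodules of free one-sided modules are free, and the rank of a free module is well defined \cite{C}. Second, the series over $F$ with well-ordered support in an ordered group form a skew field (Malcev--Neumann, see \cite{N}).

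Let $G$ be an ordered free group of countable rank, and order $G\times G^{\op}$ lexicographically. Let $K=F((G))$ and $\Delta=F((G\times G^{\op}))$ be the corresponding skew fields. Sending the variables of $Z$ to free generators of $G$, we get
\[
B\subset K,\qquad R\subset K^e:=K\otimes_FK^{\op}\subset\Delta .
\]
These embeddings extend whenever $Z$ is enlarged. The \emph{rank} of a matrix over $R$ means its rank over $\Delta$.

\medskip

\noindent The next four lemmas serve for both main theorems.

\begin{lemma}\label{transfer}
Let $\lambda$ be an $n\times m$ matrix over $R$, let $p$ be a column of $m$ polynomials, and let $u$ be a column of $m$ new variables. If $x+\lambda p(x)$ is an automorphism, then $u+p(x+\lambda u)$ is a $(Z\cup X)$-automorphism. If the latter is stably tame, so is the former. Every shear is tame after adding one variable.
\end{lemma}

\begin{proof}
The maps $\alpha=(x+\lambda u,u)$ and $\beta=(x,u+p(x))$ are tame. With $\Psi=(x,u+p(x+\lambda u))$, substitution gives
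\[
(x+\lambda p(x),u)=\alpha\circ\Psi\circ\alpha^{-1}\circ\beta^{-1}.
\]
This proves the first two claims. For a shear, $m=1$ and $\Psi=\beta$.
\end{proof}

\begin{lemma}\label{linear}
For $\Lambda\in GL_n(R)$, the automorphism $\Lambda x$ is stably tame.
\end{lemma}

\begin{proof}
Call a matrix \emph{good} if, after adding an identity block, it is a product of elementary matrices and invertible diagonal matrices over $F$. Let $C$ be a free algebra over which all invertible matrices are good. We show that every $\Lambda\in GL_n(B\otimes_F C)$ is good. Taking $C=F$ then shows that every free algebra qualifies as $C$, and taking $C=B^{\op}$ proves the lemma.

The matrices
$\left(\begin{smallmatrix}\Lambda'+vw&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\Lambda'&v\\-w&1\end{smallmatrix}\right)$
differ by elementary transformations. Using this repeatedly, we may assume $\Lambda=\Lambda_0+\sum_{z\in Z}z\Lambda_z$ with $\Lambda_0,\Lambda_z$ over $C$. The matrix $\Lambda_0$ is invertible, hence good, so we may assume $\Lambda_0=1$. The inverse of $\Lambda$ is polynomial in $Z$, so all sufficiently long products of the $\Lambda_z$ vanish.

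Thus the $\Lambda_z$ have a nonzero common kernel in the free module of columns over $C$. The quotient by this kernel embeds in a free module and is therefore free. By induction on the rank, some invertible matrix over $C$ conjugates all the $\Lambda_z$ to strictly triangular form. Hence $\Lambda$ is good.
\end{proof}

\noindent A column $H$ of $n$ elements of $B\langle x\rangle_+$ has a unique expansion $H=\sum c_w w$ in the basis monomials, with $c_w\in R^n$. Let $I(H)=\sum c_wR\subset R^n$. For a homomorphism $i\colon I(H)\to R^m$ of right modules, put $iH=\sum i(c_w)w$.

\begin{lemma}\label{factor}
Let $\ell$ be a row over $R$ with $\ell H=0$. There are an $n\times m$ matrix $\lambda$ and a homomorphism $i\colon I(H)\to R^m$ such that $\ell\lambda=0$ and $\lambda i(c)=c$ for all $c\in I(H)$. In particular $H=\lambda\, iH$. If $\mu\in R^n$ and $H(x+\mu t)=H(x)$, then $iH$ has the same property.
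\end{lemma}

\begin{proof}
The algebra $B$ has the bimodule resolution
\[
0\to B\otimes_F FZ\otimes_F B\to B\otimes_F B\to B\to0 .
\]
Tensoring it over $F$ with the analogous resolution of $B^{\op}$ gives a free bimodule resolution of $R$ of length two. So $R$ has global dimension at most two, and the kernel of $\ell\colon R^n\to R$ is projective.

Write this kernel as a direct summand of a free module. Its finitely generated submodule $I(H)$ lies in the span $R^m$ of finitely many basis elements. Let $i$ be this inclusion, and let $\lambda$ be the restriction to $R^m$ of the projection onto the kernel.

Finally, expand $w(x+\mu t)-w(x)=\sum_v\rho_{wv}v$ in the basis of $B\langle x,t\rangle_+$. The invariance of $H$ says that $\sum_wc_w\rho_{wv}=0$ for all $v$, and $i$ preserves these relations.
\end{proof}

\begin{lemma}\label{degree}
Let $M_0\ne0$ be a subbimodule of $M$, and let $S$ be the algebra generated by $B$ and $M_0$. Let $\phi$ be a $Z$-automorphism with $\phi(S)=S$, and let $d\ge2$ be such that $\deg\phi(m)\le d$ for all $m\in M_0$. Then the component $\phi_d\colon M_0\to M^{\otimes d}$ of degree $d$ is not injective.
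\end{lemma}

\begin{proof}
Both $M_0$ and $M^{\otimes d}$ are free as left and as right $B$-modules. So if $\phi_d$ is injective, all its tensor powers are injective. Then $\deg\phi(s)=d\deg s$ for all nonzero $s\in S$. Hence $\phi(S)$ has no element of degree one, which contradicts $M_0\subset\phi(S)$.
\end{proof}

\noindent For Theorem \ref{gen} we first work over $K$, and then show that the automorphisms found there have coefficients in $B$. From here to the end of the proof of that theorem, $n=2$.

Bimodules are now left $K^e$-modules, and maps between them are bimodule maps. Unmarked tensor products are over $K$, hence exact, except that $M^{\otimes d}$ keeps its meaning. We write $\T(N)$ for the tensor algebra of $N$ over $K$. Put $L=K^ex_1\oplus K^ex_2$ and $A_K=\T(L)$. Then $B\langle x\rangle\subset A_K$, and $Z$-automorphisms extend to automorphisms of $A_K$ fixing $K$. Call a bimodule \emph{torsionless} if it embeds in a free one.

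\begin{lemma}\label{rankone}
\emph{(a)} If $N'$ is torsionless, so is $N\otimes N'$ for every bimodule $N$.

\emph{(b)} Let $P\ne0$ be the kernel of a nonzero map from $L$ to a torsionless bimodule, and let $Q=L/P$. A map from $L$ to a torsionless bimodule is zero or injective on $P$. A map from $Q$ to a torsionless bimodule is zero or injective.
\end{lemma}

\begin{proof}
(a) It suffices to treat $N'=K^e$. Then $N\otimes N'=N\otimes_FK$, and a left $K$-basis of $N$ gives a basis of this bimodule.

(b) Suppose that two nonzero maps from $L$ to free bimodules kill the same nonzero element. After extending scalars to $\Delta$, both kernels are the line in $\Delta^2$ spanned by that element. Hence the two original kernels coincide. Both assertions follow.
\end{proof}

\begin{proposition}\label{reduce}
Let $\phi$ be an automorphism of $A_K$ fixing $K$, without constant term, with components $\phi_j\colon L\to L^{\otimes j}$ and degree $d$. Suppose that $P=\ker\phi_d\ne0$, and let $a$ be the largest $j$ with $\phi_j(P)\ne0$. Then $d=ka$ for an integer $k\ge2$, and there is a map $h\colon L\to P^{\otimes k}$ with
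\[
h(P)=0,\qquad \deg\phi(m+h(m))<d\quad(m\in L).
\]
If $\phi$ extends a $Z$-automorphism, then $h(L)\subset KM^{\otimes k}K$, the subbimodule generated by $M^{\otimes k}$.
\end{proposition}

\begin{proof}
Note that $1\le a<d$, and that $P$ and $Q=L/P$ are torsionless. By Lemma \ref{rankone}, $\phi_a$ is injective on $P$.

\smallskip
\noindent\emph{Step 1. A graded algebra.} Let $E=K^et$ for a new variable $t$. Give $P,L,E$ the weights $a,d,\omega$, where $\omega\in\mathbb Q$ is chosen below. Filter $\hat A=\T(L\oplus E)$ by the total weight of products. By exactness, the associated graded algebras of $A_K$ and $\hat A$ are
\[
\Gamma=\T(P\oplus Q),\qquad\hat\Gamma=\T(P\oplus Q\oplus E).
\]
Write $\Gamma_r$ for the part of weight $r$, and $\Gamma_+$ for the part of positive weight. The algebra $\hat\Gamma$ is the direct sum of tensor products indexed by the words $\sigma$ in the letters $P,Q,E$.

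The components can be read off as follows. For a nonempty word $\sigma$, let $\sigma^+$ be the tensor product obtained by replacing each $P$ with $L$. It is torsionless. Define $\pr_\sigma\colon\hat A\to\sigma^+$ by taking the summand of $\hat A$ with the same length and the same positions of $E$, and applying $L\to Q$ at the positions of $Q$. If an element has weight at most that of $\sigma$, then $\pr_\sigma$ gives the $\sigma$-component of its class in that weight.

Let $\mathcal F_r$ be the part of $\hat\Gamma$ of weight $r$ and of some fixed degree in $t$. Since $P$ and $Q$ have positive weights, a word has at most one suffix which avoids $E$ and has a given weight. Therefore
\begin{equation}\label{cut}
\text{the products }\ \mathcal F_r\otimes\Gamma\to\hat\Gamma\ \text{ and }\ \hat\Gamma\otimes\Gamma_r\to\hat\Gamma\ \text{ are injective.}
\end{equation}

The map $\phi$ induces a graded homomorphism $\bar\phi\colon\Gamma\to A_K$, given by $\phi_a$ on $P$ and by $\phi_d$ on $Q$. The elements $\phi^{-1}(x_1),\phi^{-1}(x_2)$ freely generate $A_K$ over $K$, so they do not both lie in $P$. Name them $g,g'$ with $g\notin P$. The weight $r$ of $g$ exceeds $a\ge1$, while $\phi(g)$ has degree one. So the leading form $\bar g\in\Gamma_r$ satisfies
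\begin{equation}\label{rel}
\bar g\ne0,\qquad\bar\phi(\bar g)=0 .
\end{equation}

\smallskip
\noindent\emph{Step 2. An automorphism fixing $\bar g$.} Let $\delta$ be the automorphism of $\hat A$ which fixes $K,g,t$ and sends $g'$ to $g'+t$. For $m\in L$ write $\delta(m)=m+\sum_{j\ge1}\delta_j(m)$, according to the degree in $t$. Some $\delta_j$ are nonzero, but only finitely many. For each of these, let $e_j$ be the largest amount by which $\delta_j$ raises the weight of an element of $L$, computed with $\omega=0$. This maximum exists because the words in $\delta(L)$ have bounded length.

Choose $\omega=\min_j(-e_j/j)$. Then $\delta$ preserves the filtration. So does $\delta^{-1}$, which is conjugate to $\delta$ by $t\mapsto-t$. The induced automorphism $\bar\delta$ of $\hat\Gamma$ fixes $K,t,\bar g$ and is the identity modulo $t$. By the choice of $\omega$, it is not the identity.

Every component of $\bar\delta|_P$ is the restriction of a map $\pr_\sigma\delta$ defined on $L$. So Lemma \ref{rankone}(b) applies to these components and to their sums.

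\smallskip
\noindent\emph{Step 3. First letters of invariants.} Let $D\colon\Gamma\to\hat\Gamma$ be the nonzero component of $\bar\delta-1$ of least degree in $t$. It is a derivation. We use its degree in $t$ to define the spaces $\mathcal F_r$.

Among the words occurring in $D(P\oplus Q)$, let $\nu$ be the least weight of the prefix before the first $E$. Let $\partial$ be the component of $D$ on the words for which that prefix has weight $\nu$. Then $\partial$ preserves weights, is nonzero on $P\oplus Q$, and kills all $\bar\delta$-invariants in $\Gamma$. By the minimality of $\nu$,
\[
\partial(\gamma\gamma')=\partial(\gamma)\gamma'\qquad(\gamma\in\Gamma_+,\ \gamma'\in\Gamma).
\]
We construct new letters $W,W'$ with $\Gamma=\T(W\oplus W')$, such that $\partial$ kills $W$ and is injective on $W'$.

If $\partial(P)=0$, take $W=P$ and $W'=Q$. Lemma \ref{rankone} gives the injectivity on $Q$.

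Otherwise $\partial$ is injective on $P$, and hence on $P\Gamma$ by \eqref{cut}. Since $\partial(\bar g)=0$, we have $\bar g\notin P\Gamma$. Write
\[
\bar g\equiv\sum_i q_ib_i\pmod{P\Gamma_{r-a}},
\]
where $0\ne q_i\in Q$ and the $b_i\in\Gamma_{r-d}$ are left $K$-independent. Project the equation $\partial(\bar g)=0$ onto the words which have a suffix of weight $r-d$ avoiding $E$. We get
\[
\sum_i\partial(q_i)\otimes b_i\in\partial(P)\Gamma_{d-a}\otimes\Gamma_{r-d}.
\]
Hence $\partial(q_1)\in\partial(P)\Gamma_{d-a}$.

The space $\Gamma_{d-a}$ is $P^{\otimes(k-1)}$ if $d=ka$, and is zero if $a\nmid d$. In both cases $\mathcal F_d/\partial(P)\Gamma_{d-a}$ is torsionless. Indeed, in the first case it is the direct sum of $(\mathcal F_a/\partial P)\otimes P^{\otimes(k-1)}$ and of the components of other words, and Lemma \ref{rankone}(a) applies. The map from $Q$ to this quotient kills $q_1$, so it is zero. Thus there is a unique map $h\colon Q\to P\Gamma_{d-a}$ with $\partial(q+h(q))=0$ for all $q\in Q$. Take
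\[
W=\{q+h(q):q\in Q\}\cong Q,\qquad W'=P .
\]

In either case \eqref{cut} shows that the kernel of $\partial$ on $\Gamma_+$ is $W\Gamma$.

\smallskip
\noindent\emph{Step 4. Every $\bar\delta$-invariant in $\Gamma$ lies in $\T(W)$.} We use induction on the weight. Let $\gamma\ne0$ be a homogeneous invariant of positive weight. By Step 3, $\gamma=\sum w_ib_i$, where the $w_i\in W$ are right $K$-independent and the $b_i$ are left $K$-independent and all of one weight.

By \eqref{cut} the $b_i$ are left independent over $\hat\Gamma$, and hence so are the $\bar\delta(b_i)$. Extend the $w_i$ to a right $K$-basis of $W\oplus W'\oplus E$. This is a basis of the right $\hat\Gamma$-module spanned by the nonempty words. Compare the coordinates at the added basis elements in
\[
\sum\bar\delta(w_i)\bar\delta(b_i)=\sum w_ib_i .
\]
We find that $\bar\delta(w_i)\in\sum_lw_l\hat\Gamma$ for all $i$. The same holds for $\bar\delta^{-1}$.

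Order the words in $W,W',E$ by length and then lexicographically. Let $\sigma$ be the greatest word occurring in any $\bar\delta(w_i)$. By Lemma \ref{rankone}(b) and Step 2, the $\sigma$-component of $\bar\delta$ is injective on $W$. So the components $\bar\delta(w_i)_\sigma$ are right $K$-independent.

Write $\bar\delta^{-1}(w_1)=\sum w_ic_i$, and let $\tau$ be the greatest word occurring in any $\bar\delta(c_i)$. In $w_1=\sum\bar\delta(w_i)\bar\delta(c_i)$, the component of the word $\sigma\tau$ is
\[
\sum\bar\delta(w_i)_\sigma\otimes\bar\delta(c_i)_\tau\ne0 .
\]
Hence $\sigma$ has length one. All words in $\bar\delta(w_i)$ begin with $W$, so $\bar\delta(w_i)\in W$. As $\bar\delta$ is the identity modulo $t$, it fixes every $w_i$. It then fixes every $b_i$, and induction applies.

\smallskip
\noindent\emph{Step 5. Conclusion.} By Step 4, $\bar g\in W^{\otimes s}$ for some $s\ge1$. If $\bar\phi$ were injective on $W$, it would be injective on $W^{\otimes s}$, contrary to \eqref{rel}. So $W\ne P$. Thus $W\cong Q$, and Lemma \ref{rankone} gives $\bar\phi(W)=0$.

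Since $\bar\phi(Q)\ne0$, we have $h\ne0$. Therefore $d=ka$ with $k\ge2$. Regarded as a map on $L$, $h$ has the two displayed properties.

Now suppose that $\phi$ extends a $Z$-automorphism, so that $g\in B\langle x\rangle$. Write $\bar g=(1+h)^{\otimes s}(g_0)$ with $0\ne g_0\in Q^{\otimes s}$, and put $N=KM^{\otimes k}K$. For the word $\sigma=P^kQ^{s-1}$ we have
\[
(h\otimes1)(g_0)=\pr_\sigma(g)\in N\otimes Q^{\otimes(s-1)} .
\]
So the map $Q\to L^{\otimes k}/N$ induced by $h$ is not injective.

Let $V=Fx_1+Fx_2$. Then
\begin{equation}\label{slots}
L^{\otimes k}=K\otimes_FV\otimes_FK\otimes_F\cdots\otimes_FV\otimes_FK,
\end{equation}
and $N$ is obtained by replacing all the inner factors $K$ with $B$. Thus $L^{\otimes k}/N$ is a free bimodule, and Lemma \ref{rankone} gives $h(L)\subset N$.
\end{proof}

\noindent It remains to control the two outer factors in \eqref{slots}.

\begin{proposition}\label{integral}
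If $\phi$ in Proposition \ref{reduce} extends a $Z$-automorphism, then $h(M)\subset M^{\otimes k}$.
\end{proposition}

\begin{proof}
The map $m\mapsto m+h(m)$ defines an automorphism $\theta$ of $A_K$ fixing $P$, with inverse $m\mapsto m-h(m)$. Let $d'<d$ be the degree of $\phi\theta$. If $d'>a$, then the kernel of the top component of $\phi\theta$ contains $P$, and so equals $P$ by Lemma \ref{rankone}. Proposition \ref{reduce} then gives $a\mid d'$. In every case, therefore,
\begin{equation}\label{drop}
d'\le(k-1)a .
\end{equation}

Consider the graded right ideal $J=MA_K=B\langle x\rangle_+A_K$. It satisfies $\phi(J)=J$. Suppose that $m\in M$ and $h(m)\notin J$. Write $h(m)=\sum m_ip_i$, where $m_i\in L$ and the $p_i\in P^{\otimes(k-1)}$ are left $K$-independent. Some $m_i$ is outside $J$, and hence so is $\phi(m_i)$. Let $e\ge1$ be the largest degree in which some $\phi(m_i)$ has a component outside $J$.

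The components of the $\phi(p_i)$ in their top degree $(k-1)a$ are left $K$-independent, because $\phi_a$ is injective on $P$. Also $J_{e+j}=J_e\otimes L^{\otimes j}$ for all $j$. It follows that $\phi(h(m))$ has a component outside $J$ in degree $e+(k-1)a$. But $\phi(h(m))=\phi\theta(m)-\phi(m)$ and $\phi(m)\in J$. This contradicts \eqref{drop}.

Hence $h(M)\subset MA_K$, and symmetrically $h(M)\subset A_KM$. These inclusions allow the first and the last factor $K$ in \eqref{slots} to be replaced by $B$. Proposition \ref{reduce} does the same for the inner factors. The intersection of the three resulting subspaces is $M^{\otimes k}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{gen}.} After a translation, $\phi$ has no constant term. We use induction on its degree $d$, the case $d=1$ being clear. Let $d\ge2$. By Lemma \ref{degree} with $M_0=M$, there is a nonzero row $\ell$ over $R$ with $\phi_d(\ell x)=0$. So $P\ne0$, and the last two propositions apply.

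The column $H=(h(x_1),h(x_2))^{\mathrm t}$ has entries in $M^{\otimes k}$, and $\ell H=h(\ell x)=0$. Let $\mu\in R^2$ satisfy $\ell\mu=0$. The map $L\to K^et$ given by $x\mapsto\mu t$ kills $\ell x$, and hence kills $P$ by Lemma \ref{rankone}. The entries of $H$ lie in $P^{\otimes k}$, so $H(x+\mu t)=H(x)$.

Lemma \ref{factor} now gives $H=\sum_j\lambda_jp_j$, with columns $\lambda_j\in R^2$ and polynomials $p_j$ such that $p_j(x+\lambda_lt)=p_j(x)$ for all $j,l$. Therefore $\theta=x+H$ is the product of the shears $x+\lambda_jp_j$. The $Z$-automorphism $m\mapsto\phi(m+h(m))$ has the same linear part as $\phi$ and smaller degree, so induction applies. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{two}.} For $n\le2$, with an extra fixed variable if $n=1$, apply Theorem \ref{gen} and Lemmas \ref{transfer} and \ref{linear}. The same new variable serves for all the shears, which gives the last assertion.

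For general $n$, remove the constant terms and write $f=\Lambda x+H$, where $\Lambda x$ is the linear part. At most two entries of $H$ are nonzero. Hence $\Lambda^{-1}f=x+\lambda p(x)$, where $\lambda$ consists of two columns of $\Lambda^{-1}$. By Lemmas \ref{linear} and \ref{transfer}, it suffices to treat an automorphism which moves two new variables and fixes $Z\cup X$. That case has just been settled. \qed

\medskip

\noindent We turn to Theorem \ref{quad}. Its proof enlarges $Z$ at every step and may increase the number of moving variables. The induction is therefore on the rank of an auxiliary matrix.

\begin{proposition}\label{induct}
Let $x+H(x)$ be a $Z$-automorphism with $H$ homogeneous of degree two. Suppose that there is an $s\times n$ matrix $\pi$ over $R$ such that
\begin{itemize}
\item[(i)] $\pi H(x)=H_0(\pi x)$ for some column $H_0$ which is homogeneous of degree two in $s$ variables over $B$;
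\item[(ii)] $\pi$ is injective on $I(H)$.
\end{itemize}
Then $x+H(x)$ is stably tame.
\end{proposition}

\begin{proof}
We use induction on the rank of $\pi$, for all $Z$ and $n$ together. If $\pi=0$, then $H=0$ by (ii). Let $\pi\ne0$, and let $\phi$ be the given automorphism.

Let $M_0\subset M$ be the bimodule generated by the entries of $\pi x$, and let $S$ be the graded algebra generated by $B$ and $M_0$. By (i), $\phi(S)\subset S$. We claim that equality holds. Suppose that $\phi(g)\in S$ and $g\notin S$. After subtracting the components of $g$ which lie in $S$, we may assume that its lowest component is outside $S$. But this is also the lowest component of $\phi(g)$, a contradiction.

By Lemma \ref{degree}, there is a nonzero row $\ell=\ell_0\pi$ over $R$ with $\ell H=0$. Take $\lambda$ and $i$ from Lemma \ref{factor}, and put $p=iH$ and $\tilde\pi=\pi\lambda$. Right multiplication by $\lambda$ maps the row space of $\pi$ over $\Delta$ onto that of $\tilde\pi$, and it kills $\ell$. Hence $\tilde\pi$ has smaller rank than $\pi$.

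Put $\tilde B=B\langle x\rangle$ and $\tilde R=\tilde B\otimes_F\tilde B^{\op}$. By Lemma \ref{transfer}, it suffices to treat the $(Z\cup X)$-automorphism
\[
u+p(x+\lambda u)=p(x)+(1+N)u+p(\lambda u).
\]
Here $N$ is a matrix over $\tilde R$, homogeneous of degree one in $x$. The matrix $1+N$ is invertible, so $N$ is nilpotent. Thus $(1+N)^{-1}=\sum_{j<c}(-N)^j$ for some $c$. By Lemma \ref{linear}, we are reduced to the automorphism $u+\tilde H(u)$, where
\[
\tilde H(u)=(1+N)^{-1}p(\lambda u).
\]
It remains to verify (i) and (ii) for $\tilde H$ and $\tilde\pi$ over $\tilde B$.

Since $\lambda p=H$, condition (i) gives
\[
\tilde\pi\,p(x+\lambda u)=H_0(\pi x+\tilde\pi u).
\]
The terms of degree one in $u$ show that $\tilde\pi N=N_0\tilde\pi$ for some matrix $N_0$ over $\tilde R$. The terms of degree two show that $\tilde\pi p(\lambda u)=H_0(\tilde\pi u)$. Hence
\[
\tilde\pi\tilde H(u)=\sum_{j<c}(-N_0)^jH_0(\tilde\pi u),
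\]
which is (i).

Put $I'=i(I(H))=I(p)$. The columns of $N$ and the coefficient columns of $p(\lambda u)$ lie in $I'\tilde R$. So $I(\tilde H)\subset I'\tilde R$. The map $\tilde\pi$ is injective on $I'$, because $\tilde\pi i$ is the restriction of $\pi$ to $I(H)$. Since $\tilde R$ is a free left $R$-module, $\tilde\pi$ is also injective on $I'\tilde R\cong I'\otimes_R\tilde R$. This is (ii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{quad}.} By a translation and Lemma \ref{linear}, we may assume that the automorphism is $x+H(x)$ with $H$ homogeneous of degree two. Apply Proposition \ref{induct} with $\pi$ the identity matrix. \qed

\begin{remark}\label{cubic}
Theorem \ref{quad} with degree three in place of two would solve the whole problem, by the reduction of Bass, Connell and Wright \cite{BCW}. Let $Z=\emptyset$, and let $f$ be an automorphism of degree $d\ge4$. Suppose that $f_1$ contains a term $cvw$ of degree $d$, where $c\in F$ and $v,w$ are monomials of degree at least two. Then
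\[
\bigl(f_1-c(t_1+v)(t_2+w),\ f_2,\dots,f_n,\ t_1+v,\ t_2+w\bigr)
\]
differs from $(f,t_1,t_2)$ by tame factors. It has degree at most $d$ and fewer terms of degree $d$. Repeating this step leads to degree at most three.
\end{remark}

\section{\bf Acknowledgements}

\noindent Several of the tools above come from earlier work. The plan of passing to coefficients in a field and then excluding denominators is that of Belov-Kanel and Yu \cite{BY1}, and Theorem \ref{gen} extends their description of the case $|Z|=1$. Lemma \ref{transfer} is Smith's commutator \cite{S}, in a form close to the one used in \cite[\S3]{BEW}. The proof of Lemma \ref{linear} follows Gersten \cite{Ge} and uses Higman's linearization; the statement also follows from Waldhausen's work \cite{W}. Taking the leading part of a translation, as in Step 2 of Proposition \ref{reduce}, is modelled on the proofs of Jung's theorem by additive group actions which go back to Rentschler \cite{Re}.

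\end{document}
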